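\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Magnetoresistance of variable range hopping in high electric fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The orbital magnetoresistance of a three-dimensional hopping conductor is calculated as a function of the electric field $F$, the magnetic field $B$ and the angle $\vartheta$ between them. For a nonlinear resistor network with a Coulomb gap, we prove that the exponent of the current is set by a shortest path problem, whose affine symmetry yields closed-form results. In the activationless regime and for weak $B$, $\ln[R(B)/R(0)]=e^2\xi r_0^3B^2(2+3\sin^2\vartheta)/72\hbar^2$, where $\xi$ is the localization length and $r_0\propto1/\sqrt F$ the hopping distance. The transverse effect thus exceeds the longitudinal one by a factor of $5/2$, whereas the Ohmic exponent is isotropic. At zero temperature, explicit bounds cover the entire crossover to strong $B$, where the exponent scales as $B^{5/7}F^{-6/7}$ in crossed and as $B^{1/5}F^{-3/5}$ in parallel fields. The electric field reduces the magnetoresistance at every $B$. The $F$-independent magnetoresistance reported for polypyrrole films is not accounted for by this mechanism.
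\end{abstract}

\maketitle

\section{INTRODUCTION}

Doped polypyrrole (PPy) is one of many disordered materials that conduct at low temperatures by Efros-Shklovskii (ES) variable range hopping \cite{ES,Yoon}. The Ohmic magnetoresistance of such systems is well studied. A magnetic field $B$ shrinks the localized wave functions and raises the resistance exponentially. The exponent is a percolation threshold and does not depend on the direction of the current \cite{SE}. Interference can add an anisotropy in samples dominated by a few hops \cite{Medina}.

High electric fields $F$ have mostly been treated at $B=0$. For $eF\xi\gg k_BT$, where $\xi$ is the localization length, hopping becomes activationless \cite{Shk73,Pollak}, and the hopping distance in a Coulomb gap scales as $1/\sqrt F$ \cite{Dvur}. This regime has been examined in experiments \cite{Ladieu}, in simulations \cite{Kink} and, in one dimension, by optimal path methods \cite{Fogler,Rodin}. It is often described by an effective temperature \cite{Marianer}. For combined fields, the closest theory known to us is that of Thompson and Singh \cite{Thompson}, who obtained approximate power laws for quasi-two-dimensional systems.

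Bof Bufon and Heinzel \cite{Bof} measured PPy thin films under both fields. They found a magnetoresistance that is independent of $F$ below $4\,$T and is weakened by $F$ above. They analyzed it with Ohmic formulas and left the influence of $F$ as an open problem.

Here, we solve this problem for wave function shrinkage, at the level of the exponent of the current. We obtain the exact weak field coefficient in the activationless regime, two-sided bounds at all $B$, and the strong field laws. All of them depend on the angle between the fields, which an effective temperature inserted in the Ohmic exponent cannot reproduce. To our knowledge, neither this dependence nor the coefficient has been derived before. As in the usual ES theory, the Coulomb gap is an input of the model. For a constant density of states, the zero temperature results are also derived from the many-electron master equation.

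\section{MODEL DEFINITION AND CHARACTERIZATION}

The sites form a Poisson process. Site $i$ has a position $\mathbf x_i$ and a gap $w_i>0$ centered at its electrochemical potential $\mu_i$. The number of sites per volume and energy is $\alpha w^s$, with $s=2$ for the Coulomb gap and $s=0$ for Mott hopping. A drop $U=\mu_i-\mu_j$ drives the current
\begin{equation}
I_{ij}=I_0\exp(-S_{ij})\,[\phi(U-\Theta_{ij})-\phi(-U-\Theta_{ij})],
\label{IV}
\end{equation}
where $\Theta_{ij}=(w_i+w_j)/2$ and $\phi(x)=\min\{1,\exp(x/k_BT)\}$, a step function at $T=0$. Each bond is an activated Miller-Abrahams resistor \cite{MA} at small bias and becomes activationless at $U=\Theta_{ij}$. Nonlinear networks of this type go back to Ref.~\cite{Shk76}.

The tunneling exponent $S_{ij}=S(\mathbf x_j-\mathbf x_i)$ is the standard quasiclassical one \cite{SE,Ioselevich}, given by the saddle point of the Landau propagator in imaginary time. For a hop $\mathbf y$ with components $z$ along and $\rho$ across $\mathbf B$,
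\begin{equation}
S(\mathbf y)=\inf_{\tau>0}\left[\frac{2\tau}{\xi^2}+\frac{z^2}{2\tau}+\frac{\rho^2}{2\lambda^2}\coth\frac{\tau}{\lambda^2}\right],
\label{S}
\end{equation}
with $\lambda=\sqrt{\hbar/eB}\gg\xi$. This function increases with $B$. Using $1/x\le\coth x\le1/x+x/3$, and $\tau=|\mathbf y|\xi/2$ for the upper bound, one finds
\begin{equation}
\frac{2|\mathbf y|}{\xi}\le S(\mathbf y)\le\frac{2|\mathbf y|}{\xi}+\frac{\xi|\mathbf y|\rho^2}{12\lambda^4}.
\label{Sb}
\end{equation}
For a trial exponent $J$, we define
\begin{equation}
r=\frac{J\xi}{2},\qquad v=\frac{eB\xi r}{2\hbar},\qquad W=(\alpha r^3)^{-1/(s+1)}.
\end{equation}
The hopping region $K=\{\mathbf y:S(\mathbf y)\le J\}$ lies in the ball of radius $r$. With $\rho$ and $z$ in units of $r$, it is given by
\begin{equation}
\inf_{\sigma>0}\left[\sigma+z^2/\sigma+\rho^2v\coth(v\sigma)\right]\le2.
\label{K}
\end{equation}

The sample has length $L$ along a unit vector $\mathbf n$, at an angle $\vartheta$ to $\mathbf B$. Its cross section is $(ML)^2$, with $M$ fixed and sufficiently large. Sites in two contact layers of fixed thickness larger than $r$ are held at $\mu=eV=eFL$ and $\mu=0$. Kirchhoff's equations express the minimization of the co-content \cite{Millar},
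\begin{equation}
\mathcal P(V)=\min_{\mu}\sum_{i<j}P_{ij}(|\mu_i-\mu_j|),
\end{equation}
where $P_{ij}(U)=\int_0^UI_{ij}\,dU'$. The sum converges because all $\mu_i$ can be taken in $[0,eV]$. The function $\mathcal P$ is convex, $\mathcal P(0)=0$, and its slope with respect to $eV$ is the total current $I$. Hence, for $V'>V$,
\begin{equation}
\frac{\mathcal P(V)}{eV}\le I(V)\le\frac{\mathcal P(V')}{e(V'-V)}.
\label{convex}
\end{equation}
We write $R=V/I$ and $j=I/(ML)^2$. The main results are collected in Table~\ref{tab}.

\begin{table}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & ES ($s=2$) & Mott ($s=0$)\\
\hline
$r_0$ & $F^{-1/2}$ & $F^{-1/4}$\\
$A$, $\mathbf F\parallel\mathbf B$ & $1/36$ & $1/24$\\
$A$, $\mathbf F\perp\mathbf B$ & $5/72$ & $1/16$\\
$J_B$, $\mathbf F\parallel\mathbf B$ & $B^{1/5}F^{-3/5}$ & $B^{1/3}F^{-1/3}$\\
$J_B$, $\mathbf F\perp\mathbf B$ & $B^{5/7}F^{-6/7}$ & $B^{3/5}F^{-2/5}$\\
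\hline
\end{tabular}
\caption{Activationless hopping. The weak field coefficient $A$ in $\ln[R(B)/R(0)]=AB^2$ is given in units of $e^2\xi r_0^3/\hbar^2$. The other rows show the scaling of the hopping distance $r_0$ at $B=0$ and of the exponent $J_B$ at strong $B$.}
\label{tab}
\end{table}

\emph{Shortest paths.} The onset of conduction in a threshold network is known to be a shortest path problem \cite{Roux,Donev}. We apply this idea at each value of $J$. Bonds with $S_{ij}>J$ are forbidden, and the others are assigned the cost
\begin{equation}
c_{ij}=\max\{0,\ \Theta_{ij}-k_BT(J-S_{ij})\}.
\label{cost}
\end{equation}
Let $D(i,j)$ be the least total cost of a path from $i$ to $j$ in infinite space.

Divide space into cubes so small that any two points in touching cubes differ by a vector in $K$. We call the site with the smallest $w$ in a cube its anchor. The anchor energies are independent and have at most exponential tails. Passing from anchor to anchor gives
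\begin{equation}
D(i,j)\le\Theta_{ij}+Y_{ij},
\label{anchor}
\end{equation}
where $Y_{ij}$ is the sum of the anchor energies in the cubes met by the segment from $\mathbf x_i$ to $\mathbf x_j$.

We use the following shape theorem \cite{Bj}. If $D$ is a stationary ergodic random semimetric on $\mathbb Z^3$ with a finite moment of order above three, then almost surely $D(0,\mathbf m)=\gamma(\mathbf m)+o(|\mathbf m|)$ for a deterministic seminorm $\gamma$. By eq.~\eqref{anchor}, the theorem applies to the anchors, the convergence also holds in the mean, and $\gamma$ does not depend on the choice of cubes. We define the threshold field by
\begin{equation}
eF_c(J)=\min\{\gamma(\mathbf u):\ \mathbf u\cdot\mathbf n=1\}.
\label{Fc}
\end{equation}

Three of its properties will be needed. The first is that, with probability tending to one,
\begin{equation}
D(i,j)\ge eF_cL-o(L)
\label{cross}
\end{equation}
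for all $i$ in one contact layer and $j$ in the other. For pairs of anchors, this follows by applying the shape theorem at a finite net of starting points and using the triangle inequality. For other sites, replace the first and last bonds of the path by bonds to the anchors of the adjacent path sites. This adds at most $2k_BTJ+O(\ln L)$ to the cost.

Second, long paths cannot be too cheap. Consider self-avoiding chains of $n$ sites with steps in $K$ that start in a given bounded region. Weighting each site by $\exp(1-w/w_*)$ shows that the mean number of chains with $\sum w\le nw_*$ is at most a constant times
\[
\left[3\alpha|K|\,\Gamma(s+1)\,w_*^{s+1}\right]^n .
\]
Since $|K|\le4\pi r^3/3$, the bracket is below $1/2$ if $w_*$ is a suitable fixed multiple of $W$. By the Borel-Cantelli lemma, every path of $n$ bonds from the origin then has
\begin{equation}
\text{cost}\ge n(w_*-k_BTJ)-O(1).
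\label{count}
\end{equation}
In particular, $eF_c\ge(w_*-k_BTJ)/r$, which diverges as $J\to0$.

Third, eq.~\eqref{S} gives $S(\sqrt\kappa\,\mathbf y)\le\kappa S(\mathbf y)$ for $\kappa\ge1$. Dilate all positions by $\sqrt\kappa$, add sites to restore the density, and replace $J$ by $\kappa J$. No bond becomes forbidden or more costly, so $F_c(\kappa J)\le F_c(J)/\sqrt\kappa$.

It follows that for each $F>0$ there is a unique exponent $J_B$ with $F_c(J)>F$ for $J<J_B$ and $F_c(J)<F$ for $J>J_B$. We denote its value at $B=0$ by $J_0$, and the corresponding $r$ and $v$ by $r_0=J_0\xi/2$ and $v_0=eB\xi r_0/2\hbar$.

\emph{The current.} We now show that for $J\ge1$ and any $T\ge0$, with probability tending to one as $L\to\infty$,
\begin{equation}
\begin{aligned}
j&\ge c\,I_0r^{-2}\exp(-J)&&\text{if }F>F_c(J),\\
j&\le C\,I_0r^{-2}\exp(-J)&&\text{if }F<F_c(J).
\end{aligned}
\label{current}
\end{equation}
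The positive constants depend only on $s$, $\vartheta$, $v$, $k_BTJ/W$ and $eFr/W$.

For $F>F_c$, there is a lattice vector $\mathbf m$ with $\langle D(0,\mathbf m)\rangle<eF\,\mathbf m\cdot\mathbf n$. By dominated convergence, this remains true if the paths are confined to a ball of large radius $b$ and a small $\delta>0$ is added to every bond cost. Join translates of these paths along $\mathbf m$, remove loops, and cut the result at the contact layers. This produces a number of order $(ML/b)^2$ of disjoint crossing paths. By the law of large numbers, their average cost, including $\delta$, is below $(1-\epsilon)eV$ for some $\epsilon>0$.

For an allowed bond, eq.~\eqref{IV} gives
\[
I_{ij}\ge I_0\exp(-S_{ij})\,\phi(U-\Theta_{ij})\,[1-\exp(-U/k_BT)].
\]
For $U\ge c_{ij}+\delta$, this is at least $I_0q\exp(-J)$, where $q=1-\exp(-\delta/k_BTJ)$. Therefore
\[
P_{ij}(U)\ge I_0q\exp(-J)\,(U-c_{ij}-\delta)
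\]
for all $U\ge0$. Along each crossing path, the drops $|\mu_i-\mu_j|$ add up to at least $eV$. Summing over the paths and using eq.~\eqref{convex} proves the first line of eq.~\eqref{current}.

For $F<F_c$, choose $F'$ and $\epsilon>0$ with $F<F'<(1-\epsilon)F_c$, and take the trial potential
\[
\mu_i=\max\{0,\ eF'L-(1-\epsilon)D(\text{source},i)\}.
\]
It vanishes on the drain by eq.~\eqref{cross}, and its drops obey $U\le(1-\epsilon)D(i,j)$. We insert this in $P_{ij}\le I_0\exp(-S_{ij})\,U\phi(U-\Theta_{ij})$.

On an allowed bond, either $c_{ij}=0$ and $U=0$, or $U-\Theta_{ij}\le-k_BT(J-S_{ij})-\epsilon c_{ij}$, where $c_{ij}\ge\Theta_{ij}-k_BTJ$. On a forbidden bond, eq.~\eqref{anchor} gives $U-\Theta_{ij}\le Y_{ij}-\epsilon\Theta_{ij}$. In all cases,
\begin{align*}
P_{ij}\le{}&I_0\exp[-\max(J,S_{ij})]\,(\Theta_{ij}+Y_{ij})\\
&\times\phi(Y_{ij}+k_BTJ-\epsilon\Theta_{ij}).
\end{align*}
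For $J\ge1$, the exponential is at most $\exp(1-J-|\mathbf y|/r)$, where $\mathbf y=\mathbf x_j-\mathbf x_i$. Moreover, $\phi$ only increases if $T$ is replaced by $TJ$ in its definition.

Inserting the sites $i$ and $j$ can only lower the anchor energies, so the average may be taken with $Y_{ij}$ independent of $w_i$ and $w_j$. The integral over these two energies is bounded by a polynomial in $Y_{ij}$, whose mean grows polynomially with $|\mathbf y|/r$. The integral over $\mathbf y$ therefore converges. By the ergodic theorem, $\mathcal P(F'L)$ per volume is at most a constant times $I_0Wr^{-3}\exp(-J)$. Equation~\eqref{convex} now gives the second line of eq.~\eqref{current}.

The limit of strong localization is $\xi\to0$ at fixed $\alpha$, $F$, $T/\xi$ and $B\xi$. It leaves the path problem at a given $r$ unchanged, while $J_0$ and $J_B$ grow as $1/\xi$. Applying eq.~\eqref{current} at $J=(1\pm\epsilon)J_B$ and at $J=(1\pm\epsilon)J_0$, we obtain
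\begin{equation}
\ln\frac{R(B)}{R(0)}=J_B-J_0+o(J_0).
\label{MR}
\end{equation}
In what follows, the magnetoresistance refers to $J_B-J_0$.

\emph{Microscopic check.} For $s=0$ and $T=0$, the same exponent follows without the network approximation. Let the total site energies have a constant density $\alpha$ between the two Fermi levels, and let $N$ be the number of sites in this window. Each site holds at most one electron, which hops to an empty site of lower energy at the rate $\nu\exp(-S_{ij})$. The source fills and the drain empties the sites in its contact layer at the rate $\nu$. Let $J_L$ be the smallest $J$ for which a descending path with steps in $K$ connects the two layers. Then
\begin{equation}
\frac{\exp(-J_L)}{N+1}\le\frac{I}{e\nu}\le N^2\exp(-J_L).
\label{micro}
\end{equation}
The upper bound holds because every electron must leave the set reachable from the source by steps with $S<J_L$. For the lower bound, note that in any configuration some entry, hop or exit along the optimal path is possible. Moves thus occur at a total rate of at least $\nu\exp(-J_L)$, and each electron makes at most $N+1$ of them.

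Now lower an energy level continuously from the source Fermi level. New sites are reached at the rate $\alpha$ per volume and energy, within the source layer and the regions $\mathbf x_i+K$ of the sites already reached. This is the growth process of Deijfen \cite{Deijfen}; for hopping in one dimension, compare Ref.~\cite{Fogler}. Exploring the network in order of increasing path sum $\sum w$ gives the same process, since a site is reached at a uniformly distributed delay $w$ after its position has been covered.

The least energy loss across the sample therefore has the same distribution as the least $\sum w$. By eq.~\eqref{cross} and the crossing paths constructed above, it exceeds $eV$ for $F<F_c(J)$ and is below $eV$ for $F>F_c(J)$, with probability tending to one. Hence $J_L/J_B\to1$ for $L/r_0\to\infty$. Since $N\sim(L/r_0)^4$, eq.~\eqref{micro} reproduces eq.~\eqref{MR} if also $\ln(L/r_0)\ll J_0$.

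\emph{Arbitrary magnetic fields.} At $T=0$, the costs are $\Theta_{ij}$. The magnetic field then enters only through $K$, and enlarging $K$ cannot raise $F_c$. Ellipsoidal regions can be reduced to spheres by a linear map, as is familiar from Ohmic percolation \cite{SE}. In the present problem, the map also acts on the electric field.

Let $K$ be the image of the unit ball under a symmetric matrix $\Lambda$. The substitution $\mathbf y\to\Lambda^{-1}\mathbf y$, $w\to(\alpha\det\Lambda)^{1/(s+1)}w$ gives the isotropic problem with $\alpha=r=1$. Its cost per length is a number $\gamma_s$, which is positive by eq.~\eqref{count}. Thus
\[
\gamma(\mathbf u)=\gamma_s(\alpha\det\Lambda)^{-1/(s+1)}|\Lambda^{-1}\mathbf u|,
\]
and the minimum in eq.~\eqref{Fc} is
\begin{equation}
eF_c=\frac{\gamma_s}{(\alpha\det\Lambda)^{1/(s+1)}\,|\Lambda\mathbf n|}.
\label{ell}
\end{equation}
For $B=0$, this gives $r_0^{s+4}=\gamma_s^{s+1}/\alpha(eF)^{s+1}$, the known activationless law \cite{Shk73,Dvur}. For the spheroid $E(r,p)$ with semiaxes $r$ along and $pr$ across $\mathbf B$, it gives
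\begin{equation}
\frac{F_c}{F}=\left[\frac{r_0H(p)}{r}\right]^{(s+4)/(s+1)},
\label{sph}
\end{equation}
with
\begin{equation}
H(p)=\left[p^2\,(\cos^2\vartheta+p^2\sin^2\vartheta)^{(s+1)/2}\right]^{-1/(s+4)}.
\end{equation}
The unknown constant $\gamma_s$ has dropped out.

The true hopping region is enclosed between spheroids. Define $u$ by $u+\sinh u\cosh u=2v$, so that $u\le v$, and set
\begin{equation}
p_-=\sqrt{\frac{\tanh v}{v}},\qquad p_+=\frac{\sinh u}{v}.
\end{equation}
We claim that
\begin{equation}
E(r,p_-)\cup E(\tfrac{\sqrt3}{2}r,p_+)\subset K\subset E(r,p_+).
\label{sandwich}
\end{equation}
The choice $\sigma=1$ in eq.~\eqref{K} shows that $K$ contains $E(r,p_-)$. Minimizing over $\sigma$ on the axes shows that the boundary of $K$ passes through $(\rho,z)=(0,1)$ and $(p_+,0)$, with minimizers $\sigma=1$ and $\sigma=u/v$. The left side of eq.~\eqref{K} is an infimum of affine functions of $(\rho^2,z^2)$ and is therefore concave in these variables. It is thus at least 2 on the surface of $E(r,p_+)$. Since it increases strictly along rays, $K\subset E(r,p_+)$.

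For the remaining inclusion, take $\rho^2=\theta p_+^2$ and $|z|=1-\theta$ with $0\le\theta\le1$, and choose $\sigma=\theta u/v+1-\theta$. Because $\sigma\ge u/v$ and $\sigma\ge1-\theta$, the bracket in eq.~\eqref{K} is at most $2\theta+2(1-\theta)=2$. These points lie in $K$ and satisfy $\rho^2/p_+^2+z^2=\theta+(1-\theta)^2\ge3/4$, which proves the claim.

We combine eqs.~\eqref{sph} and \eqref{sandwich} and let $J$ approach $J_B$ from either side. The result is
\begin{equation}
H(p_+)\le\frac{J_B}{J_0}\le\min\left\{H(p_-),\ \tfrac{2}{\sqrt3}H(p_+)\right\},
\label{main}
\end{equation}
where $p_\pm$ are evaluated at $v=v_0J_B/J_0$. This holds at $T=0$ for all fields and angles. At any given $v$, the two sides differ by less than $16\%$.

Two consequences hold at every $B>0$. To derive them, write $h=\cosh u$. Comparing power series gives $\sinh u/u\le(2+h)/3$, and hence
\begin{equation}
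\frac1{p_+}\ge\frac12\left(h+\frac3{2+h}\right)\ge\frac{2+h}3\ge h^{1/3}.
\end{equation}
It follows that $p_+<1$ and $p_-^2\ge p_+/h\ge p_+^4$.

First, the electric field counteracts the magnetic field. After rescaling lengths by $r$ and energies by $W$, the threshold condition contains only $J/J_0$, $v$ and $\vartheta$. Therefore
\begin{equation}
J_B=J_0\,\Psi(v_0,\vartheta).
\label{scaling}
\end{equation}
The function $\Psi$ exceeds one because $p_+<1$, and it is nondecreasing in $v_0$ because $S$ increases with $B$. For the Coulomb gap, $J_0\propto1/\sqrt F$ and $v_0\propto B/\sqrt F$. The magnetoresistance $J_0(\Psi-1)$ thus falls at least as fast as $1/\sqrt F$. There is no critical magnetic field below which it is independent of $F$.

Second, for the Coulomb gap, crossed fields always give a larger exponent than parallel fields. At the exponent for parallel fields, eq.~\eqref{main} gives $J/J_0\le p_-^{-1/3}<p_+^{-5/6}$. The last quantity is $H(p_+)$ for crossed fields. For this orientation, eq.~\eqref{sph} then shows that $F_c>F$ at this $J$ and slightly above it.

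\emph{Weak magnetic fields.} At any temperature and electric field,
\begin{equation}
0\le J_B-J_0\le\frac{e^2\xi r_0^3B^2}{12\hbar^2}.
\label{ceiling}
\end{equation}
Indeed, by eq.~\eqref{Sb}, the magnetic field raises $S$ by at most $Jv^2/6$ on the bonds allowed at $B=0$. Raising $J$ by this amount makes all of them allowed again at no greater cost.

In the activationless regime, the coefficient can be found exactly. Both $p_+$ and $p_-$ equal $1-v^2/6+O(v^4)$, so the two sides of eq.~\eqref{main} agree to order $B^2$. Expanding $H$ gives $J_B-J_0=AB^2$, with
\begin{equation}
A=\frac{e^2\xi r_0^3}{12\hbar^2}\,\frac{2+(s+1)\sin^2\vartheta}{s+4}.
\label{A}
\end{equation}
The ratio of the transverse to the longitudinal coefficient is
\begin{equation}
\frac{A_\perp}{A_\parallel}=\frac{s+3}{2}.
\label{ratio}
\end{equation}
It contains no material parameter and measures the exponent of the gap. The origin of the anisotropy is visible in eq.~\eqref{ell}. For any orientation, $B$ reduces the volume of the hopping region. In crossed fields, it also reduces the energy that a hop can draw from $F$.

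Equation~\eqref{A} remains valid at small $T>0$, with $r_0$ taken at the actual temperature and a relative error $O(v_0^2+k_BT/eF\xi)$. To see this, put $t=k_BTJ_0/W$. At $B=0$, eq.~\eqref{anchor} gives $eF=O(W/r_0)$, so that $t=O(k_BT/eF\xi)$. For $J=(1+\eta)J_0$, let $\Lambda$ map the ball of radius $r_0$ onto $E(r,p_\pm)$. Then $\Lambda=1+O(\Delta)$ with $\Delta=|\eta|+v_0^2$.

The map $\mathbf y\to\Lambda\mathbf y$, $w\to\kappa w$ with $\kappa=(\det\Lambda)^{-1/(s+1)}$ preserves the distribution of the sites. By eqs.~\eqref{Sb} and \eqref{cost}, the cost of an allowed image bond differs from $\kappa$ times the zero field cost by $O(k_BTJ_0\Delta)$. For small $t$, eq.~\eqref{count} shows that this changes the cost of every long path by a relative amount $O(t\Delta)$. The ratio of $F_c(J)$ at field $B$ to $F_c(J_0)$ at zero field therefore lies between the two values
\[
\left[\frac{H(p_\pm)}{1+\eta}\right]^{(s+4)/(s+1)}[1+O(t\Delta)].
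\]
Taken at $B=0$, this shows that $F_c$ is continuous at $J_0$, so $F_c(J_0)=F$. The ratio thus passes through one at $J_B$, where $\eta=O(v_0^2)$ by eq.~\eqref{ceiling}. Solving for $\eta$ gives eq.~\eqref{A} with the stated error.

\emph{Strong magnetic fields.} For $T=0$ and $v_0\gg1$, one has $p_+^2\simeq2/v$. Solving eq.~\eqref{main} for $J_B$ yields
\begin{equation}
\begin{aligned}
J_B&=C_\parallel\,J_0\,(v_0/2)^{1/(s+3)}&&(\mathbf F\parallel\mathbf B),\\
J_B&=C_\perp J_0\,(v_0/2)^{(s+3)/(s+5)}&&(\mathbf F\perp\mathbf B).
\end{aligned}
\label{strong}
\end{equation}
For $s=2$, the factors obey asymptotically $1\le C_\parallel\le(4/3)^{3/5}<1.19$ and $1\le C_\perp\le(4/3)^{6/7}<1.28$. Inserting $J_0\propto r_0$ and $v_0\propto Br_0$ gives the power laws in Table~\ref{tab}. The two orientations differ even in the power of $F$. These laws rely on eq.~\eqref{S} and hence on negligible scattering under the barrier \cite{Shk82}.

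\emph{Comparison with polypyrrole.} For their sample A, Bof Bufon and Heinzel \cite{Bof} report $\xi=1.5\,$nm, an ES temperature $T_0=2340\,$K, and hopping distances $r_0=6.13\times10^{-6}\,(\mathrm{Vm})^{1/2}/\sqrt F$. At $F=2500$ and $9500\,$V/cm, these distances are $12.3$ and $6.3\,$nm. Then $v_0\le0.12$ up to $8\,$T, so the change observed at $4\,$T is not the crossover to eq.~\eqref{strong}.

For the same two fields, eq.~\eqref{ceiling} limits $A$ to $5.3\times10^{-4}$ and $7.2\times10^{-5}\,\mathrm T^{-2}$. The values measured at $2.1\,$K are $0.017$ and $0.014\,\mathrm T^{-2}$. Even the Ohmic exponent $J_0=(T_0/T)^{1/2}\approx33$, which $F$ can only lower, allows no more than $4.5\times10^{-3}\,\mathrm T^{-2}$. The agreement found in Ref.~\cite{Bof} rests on the factor $0.036$ in $A=0.036\,(e\xi^2/\hbar)^2J_0^3$, whereas eq.~\eqref{ceiling} limits this factor to $1/96$.

This comparison uses the reported $\xi$ and, like the original analysis, neglects pre-exponential factors. On this basis, shrinkage explains neither the size of the effect nor its weak dependence on $F$. A spin mechanism \cite{Matveev} is one candidate, but we have not examined it. Rotating $\mathbf B$ in the plane of the film would isolate the anisotropic part of eq.~\eqref{A}.

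\section{SUMMARY AND CONCLUSIONS}

The orbital magnetoresistance of non-Ohmic variable range hopping has been derived from a shortest path problem. In the activationless regime, its weak field coefficient is fixed by the localization length and the hopping distance alone. The ratio of the transverse to the longitudinal coefficient is $5/2$ for a Coulomb gap and $3/2$ for a constant density of states. At zero temperature, the exponent is confined to explicit narrow bounds at all magnetic fields, and parallel and crossed fields lead to different strong field laws. The electric field weakens the magnetoresistance at every $B$, which points to another origin of the $F$-independent signal in polypyrrole.

These statements concern the exponent of the current. For the Coulomb gap, they hold for the network of eq.~\eqref{IV}, in which the gap is isotropic, independent of the fields and tied to the local electrochemical potential. Whether many-electron rearrangements modify the ratio $5/2$ remains open.

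\end{document}
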